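# Quasirandom maximisers in the semi-inducibility problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basit, Granet, Horsley, Kündgen and Staden showed that quasirandom colourings maximise the number of 4-cycles with three red edges and one blue edge at every red density $\sigma\ge\frac14(1+\sqrt2)\approx0.604$, and asked about smaller densities. We prove that the exact threshold is $\frac14\bigl(1+\sqrt{4-2\sqrt2}\bigr)\approx0.521$, and we determine the maximum for all $\sigma\ge110/343\approx0.321$.

We then consider all cycles in which consecutive blue edges are separated by at least three red edges. We prove that quasirandom colourings are extremal for such a cycle if and only if both colours occur an odd number of times, and that they are then the only extremal colourings. This fails if three is replaced by two. We also solve the corresponding problem for paths.

## 1. Introduction

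A recurring question in extremal combinatorics is whether a random structure contains the largest possible number of copies of a given configuration. We study this question for the *semi-inducibility problem* of Basit, Granet, Horsley, Kündgen and Staden [1]. Here one fixes a graph $H$ with red and blue edges and maximises the number of its copies in a red-blue $K_n$.

For a red-blue complete graph $G$ on $n$ vertices, let $T(H,G)$ be the number of colour-preserving injections $H\to G$ divided by $n^{|V(H)|}$. Let $I(H)$ be the largest possible limit of $T(H,G_n)$ as $n\to\infty$. Let $I(H,\sigma)$ be the largest possible limit when the red density tends to $\sigma$. Sequences attaining these values are *extremal* and *$\sigma$-extremal*, respectively. The parameter $\max(H)$ of [1] equals $I(H)/|\mathrm{Aut}(H)|$.

A sequence of red density $\sigma$ is *quasirandom* if its density of labelled red 4-cycles tends to $\sigma^4$. By the theorem of Chung, Graham and Wilson [7], this agrees with the definition in [1], and it implies $T(H,G_n)\to\sigma^r(1-\sigma)^b$ whenever $H$ has $r$ red and $b$ blue edges. The sequence is *almost regular* if all but $o(n)$ vertices have red degree $(\sigma+o(1))n$.

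### 1.1. Main results

We describe paths and cycles by the words formed by their colours. For the $RRRB$-cycle, it is proved in [1, Theorems 1.9 and 2.7] that the extremal sequences are quasirandom, as are the $\sigma$-extremal sequences for $\sigma\ge\frac14(1+\sqrt2)$. The behaviour for smaller $\sigma$ is posed as an open question in [1, Section 9.1]. Our first result finds the optimal range, together with the maximum on an interval below it. Put
$$\sigma_*:=\tfrac14\Bigl(1+\sqrt{4-2\sqrt2}\Bigr)=0.5205\ldots$$

**Theorem 1.1.** *Let $H$ be the $RRRB$-cycle.*

(i) *If $\sigma_*<\sigma\le1$, then $I(H,\sigma)=\sigma^3(1-\sigma)$ and every $\sigma$-extremal sequence is quasirandom.*

(ii) *If $\frac{110}{343}\le\sigma\le\sigma_*$, write $\sigma=\frac14(1+2x-x^3)$ with $\frac17\le x\le\sqrt{2-\sqrt2}$. Then*
$$I(H,\sigma)=\sigma^3(1-\sigma)+\tfrac1{256}(1-x^2)^4\bigl(2(1-x^2)^2-x^4\bigr).$$
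*This value is attained by a two-part random colouring which is not quasirandom.*

(iii) *If $0<\sigma<\sigma_*$, then $I(H,\sigma)>\sigma^3(1-\sigma)$. Moreover, $I(H,\sigma)=(\frac12-o(1))\sigma^2$ as $\sigma\to0$.*

The second term in (ii) vanishes at $\sigma=\sigma_*$, so at this density both quasirandom and non-quasirandom sequences are $\sigma$-extremal.

We next place the $RRRB$-cycle in a much larger family. A cycle is *separated* if it has the form $R^{a_1}BR^{a_2}B\cdots R^{a_b}B$ with $b\ge1$ and every $a_j\ge3$. A path is *separated* if it has the form $R^{a_0}BR^{a_1}\cdots BR^{a_b}$ with $b\ge1$, $a_0,a_b\ge2$ and every other $a_j\ge3$. Throughout, $r$ is the number of red edges and $k:=r+b$.

**Theorem 1.2.** *Let $H$ be a separated cycle. There is a quasirandom extremal sequence for $H$ if and only if $r$ and $b$ are both odd. In that case the following hold.*

(i) *$I(H)=r^rb^b/k^k$, and every extremal sequence is quasirandom of density $r/k$.*

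(ii) *For $r/k\le\sigma\le1$ we have $I(H,\sigma)=\sigma^r(1-\sigma)^b$, and every $\sigma$-extremal sequence is quasirandom.*

The separation of three is best possible.

**Proposition 1.3.** *For all large odd $b$, no quasirandom sequence is extremal for the cycle $(RRB)^{b-1}RRRB$.*

For paths, parity plays no role. The following solves [1, Problem 9.2] for every separated path.

**Theorem 1.4.** *Let $H$ be a separated path. Then $I(H)=r^rb^b/k^k$, and the extremal sequences are the almost regular ones of density $r/k$. For $r/k\le\sigma\le1$ we have $I(H,\sigma)=\sigma^r(1-\sigma)^b$, and the $\sigma$-extremal sequences are the almost regular ones.*

Finally, when the blue edges are sparse we can treat the other case in which $r$ is odd.

**Theorem 1.5.** *Let $H$ be a separated cycle with $r$ odd, $b$ even and $r\ge1000b$. Then*
$$I(H)=\max_{0\le q\le1/2}\bigl((1-q)^rq^b+q^k\bigr).$$
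*Every extremal sequence of convergent density is almost regular and has $o(n^k)$ blue $k$-cycles.*

## 2. Related work

### 2.1. Random graphs as maximisers

For complete $H$, our problem is the inducibility problem of Pippenger and Golumbic [14]. Answering a question of Liu, Mubayi and Reiher [12], Jain, Michelen and Wei [11] proved that the binomial random graph of density in $(0,1)$ never maximises the induced density of a graph on at least three vertices.

The $RRRB$-cycle was used in [1, Theorem 2.6] to show that a positive combination of induced densities can behave differently. For that combination, Theorem 1.1 shows that the random graph of density $\sigma\in(0,1)$ is a maximiser precisely when $\sigma\ge\sigma_*$. Our characterisations of extremal sequences are qualitative, whereas [1] gives explicit stability bounds in its range.

A comparable parity phenomenon occurs in tournaments. Grzesik, Král', Lovász and Volec [10] used eigenvalues to determine the cycle lengths for which the random tournament is extremal.

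### 2.2. Known results on paths and cycles

Alternating paths of even length, alternating cycles of length divisible by four, and all 4-cycles were treated in [1]. Chen, Clemen and Noel [5] settled alternating paths of odd length and gave a short proof that the $RRRB$-cycle has density at most $27/256$. Chen and Noel [6] settled the alternating 6-cycle. For other four-vertex graphs see Bodnár and Pikhurko [3, 4] and Deng [8].

The function $I(H,\sigma)$ was studied by Balogh, Lidický, Mubayi, Pfender and Volec [2] for several paths, stars and double stars, and for the alternating 4-cycle. Deng and Hou [9] completed its determination for the star with two red edges and one blue edge.

## 3. Preliminaries

### 3.1. Organisation and proof ideas

All our upper bounds use the spectrum of the red graph. In Section 4 we reduce the $RRRB$ problem to an optimisation over two eigenvalues, which we solve exactly.

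For longer cycles, the difficulty is that the red and blue adjacency matrices need not commute. In Section 5 we isolate one term whose sign is determined by parity. We bound all the other terms together using a rank-one perturbation of a diagonal matrix. Section 6 refines this estimate to prove Theorem 1.5.

### 3.2. Notation

Let $G$ be a red-blue $K_n$ and let $W$ be its red adjacency matrix divided by $n$. Let $\mathbf e$ be the constant positive unit vector, and put $J:=\mathbf e\mathbf e^\top$ and $B:=J-W$. Both $W$ and $B$ have entries in $[0,1/n]$. We take $\sigma:=\mathbf e^\top W\mathbf e$ as the red density of $G$. Up to an error $O(1/n)$, which we suppress, $T=T(H,G)$ equals
$$\operatorname{tr}(W^{a_1}B\cdots W^{a_b}B)\qquad\text{or}\qquad \mathbf e^\top W^{a_0}B\cdots BW^{a_b}\mathbf e$$
for cycles and paths, respectively.

For lower bounds we use a symmetric step function $K$ with values in $[0,1]$, and colour each pair $uw$ red independently with probability $K(u,w)$. With high probability, $T$ is then given asymptotically by the same formulas with $W=K/n$.

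Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $W$, with $\lambda_1$ the largest. Choose orthonormal eigenvectors $\varphi_i$ with $\varphi_1\ge0$ and $\mathbf e^\top\varphi_i\ge0$. Write
$$p:=\lambda_1<1,\quad q:=1-p,\quad t:=\max_{i\ge2}|\lambda_i|\le p,\quad c_i:=(\mathbf e^\top\varphi_i)^2,\quad\varepsilon:=1-c_1.$$
Thus $\sum c_i=1$ and $\sigma=\sum c_i\lambda_i\le p$. The normalised red degrees have variance $\sum c_i(\lambda_i-\sigma)^2$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

### 3.3. Eigenvalue inequalities

Parts (i) and (ii) below use standard arguments of Nordhaus–Gaddum type; compare Nikiforov [13].

**Lemma 3.1.**

(i) *We have $\varepsilon\le q$ and $\sum_{i\ge2}\lambda_i^2\le\sigma-p^2=pq-\sum_ic_i(p-\lambda_i)$. In particular, $t^2\le pq\le\frac14$.*

(ii) *If $\lambda_i=t$ for some $i\ge2$, then $2t^2\le1-\sigma\le1-p^2-t^2$.*

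(iii) *If $\lambda_i=-t\le-0.41$, then $p^2+t^2+1.9(t+c_i)^2\le1$.*

*Proof.* We have $c_1-p=\varphi_1^\top B\varphi_1\ge0$ and $\|W\|_F^2\le\sigma$, which gives (i). Similarly,
$$\|B\|_F^2\le1-\sigma\le1-p^2-t^2.$$

For (ii), take a unit vector $\xi\perp\mathbf e$ in the span of $\varphi_1$ and $\varphi_i$. Then $\xi^\top B\xi\le-t$, so $B$ has an eigenvalue at most $-t$. By the Perron–Frobenius theorem it also has one at least $t$. Hence $\|B\|_F^2\ge2t^2$.

For (iii), split $\varphi_i=\xi_+-\xi_-$ into its positive and negative parts. Since these have disjoint supports, the eigenvalue equation and the Cauchy–Schwarz inequality give
$$t\|\xi_\pm\|^2\le\xi_+^\top W\xi_-\le(\mathbf e^\top\xi_+)(\mathbf e^\top\xi_-)\le\tfrac12\|\xi_+\|\|\xi_-\|.$$
So each of $\|\xi_+\|^2,\|\xi_-\|^2$ is at least $4t^2/(1+4t^2)>0.4$, and $\|\xi_+\|^4+\|\xi_-\|^4\le0.52$. Therefore
$$t+c_i=\varphi_i^\top B\varphi_i\le\xi_+^\top B\xi_++\xi_-^\top B\xi_-\le\sqrt{0.52}\,\|B\|_F.$$
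As $1/0.52>1.9$, the claim follows. ∎

## 4. $RRRB$-cycles

In this section $H$ is the $RRRB$-cycle, so that
$$T=\mathbf e^\top W^3\mathbf e-\operatorname{tr}W^4=\sum c_i\lambda_i^3-\sum\lambda_i^4.$$
For $v\ge0$ and $y\in\mathbb R$, define
$$M:=\begin{pmatrix}\sigma&\sqrt v\\ \sqrt v&-y\end{pmatrix},\quad L(y):=2\sigma-4\sigma^2+(4\sigma-1)y-4y^2,\quad D(v,y):=vL(y)-2v^2-y^4.$$
Multiplying out gives
$$(M^3)_{11}-\operatorname{tr}M^4=\sigma^3(1-\sigma)+D(v,y).\tag{4.1}$$

**Lemma 4.1.**

(i) *For every $G$ of red density $\sigma$, there are $v\in[0,4]$ and $y\in[-3,3]$ such that $\operatorname{tr}W^4\ge\operatorname{tr}M^4$ and*
$$T\le\sigma^3(1-\sigma)+D(v,y)-(\operatorname{tr}W^4-\operatorname{tr}M^4).$$

(ii) *Let $f$ be a step function of mean $0$ and variance $1$. Suppose that*
$$K(u,w):=\sigma+\sqrt v\,\bigl(f(u)+f(w)\bigr)-yf(u)f(w)$$
*takes values in $[0,1]$. Then the corresponding random colouring has density $\sigma+o(1)$, normalised degree variance $v+o(1)$, and $T=\sigma^3(1-\sigma)+D(v,y)+o(1)$.*

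*Proof.* Fix the eigenvalues, and maximise $\sum c_i\lambda_i^3$ over all probability vectors $(c_i)$ with $\sum c_i\lambda_i=\sigma$. Some maximiser is supported on at most two indices. So there are eigenvalues $\alpha,\beta$ with distinct indices and $c\in[0,1]$ such that
$$c\alpha+(1-c)\beta=\sigma\quad\text{and}\quad \mathbf e^\top W^3\mathbf e\le c\alpha^3+(1-c)\beta^3.$$
Put $v:=(\alpha-\sigma)(\sigma-\beta)\ge0$ and $y:=\sigma-\alpha-\beta$. Then $M$ has eigenvalues $\alpha$ and $\beta$, and $(M^3)_{11}=c\alpha^3+(1-c)\beta^3$. Now (i) follows from (4.1).

In (ii), the operator $K$ acts as $M$ on the span of $1$ and $f$, and vanishes on its orthogonal complement. So (4.1) applies again. ∎

*Proof of Theorem 1.1.* (i) The quadratic $2\sqrt2y^2-L(y)$ has discriminant $u^2-(4+2\sqrt2)(u^2-1)$, where $u=4\sigma-1$. This is negative for $\sigma>\sigma_*$. Hence there is $\kappa>0$ with $L(y)\le2\sqrt2y^2-\kappa$ for all $y$, and so
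$$D(v,y)\le-\kappa v-(\sqrt2v-y^2)^2.$$
Lemma 4.1(i) gives the upper bound, which is attained by random colourings. Along a $\sigma$-extremal sequence it forces $v,y\to0$ and $\operatorname{tr}W^4-\operatorname{tr}M^4\to0$. Thus $\operatorname{tr}W^4\to\sigma^4$.

(ii) The map $x\mapsto\frac14(1+2x-x^3)$ is an increasing bijection between the stated intervals. Put
$$g:=\sqrt{1-x^2},\qquad v_0:=g^6/16,\qquad y_0:=xg^2/4,\qquad Q(y):=L(y)^2/8-y^4.$$
Substitution gives $L(y_0)=4v_0$ and $L'(y_0)=x^3$. It follows that $Q'(y_0)=0$ and $Q''(y_0)=(3x^2-2)/4<0$. Since $Q$ is a monic quartic, $y_0$ is its only local maximum. Also
$$Q(y_0)=D(v_0,y_0)=\tfrac1{256}g^8(2g^4-x^4)\ge0,$$
with equality only when $x^2=2-\sqrt2$.

If $L(y)\le0$, then $D(v,y)\le0$. On the compact interval where $L\ge0$ we have $D(v,y)\le Q(y)$, and $Q\le0$ at both endpoints. Hence $D(v,y)\le Q(y_0)$ for all $v\ge0$ and all $y$. This proves the upper bound.

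For the lower bound, apply Lemma 4.1(ii) with $v_0$ and $y_0$. Let $f$ equal $\sqrt{5/2}$ on a proportion $2/7$ of the vertices and $-\sqrt{2/5}$ on the rest. The three values of $K$ satisfy
$$\begin{aligned}
4K_{11}&=1+x-\tfrac32xg^2+\sqrt{10}\,g^3,\\
4K_{22}&=1+x+\tfrac35xg^2-\tfrac25\sqrt{10}\,g^3,\\
4K_{12}&=1+x+2xg^2+\tfrac3{10}\sqrt{10}\,g^3.
\end{aligned}$$
Since $x<0.77$ and $xg^2<0.39$, we have $0<K_{12}<1$, $K_{11}>0$ and $K_{22}<1$. On our interval,
$$4K_{11}'=-\tfrac12+\tfrac92x^2-3\sqrt{10}\,xg<0,\qquad 4K_{22}'=\tfrac85-\tfrac95x^2+\tfrac65\sqrt{10}\,xg>0.$$
At $x=1/7$ we have
$$4K_{11}=\frac{320+192\sqrt{30}}{343}<4,\qquad 4K_{22}=\frac{2104-384\sqrt{30}}{1715}>0.$$
So $K$ takes values in $[0,1]$. The colouring is not quasirandom because $v_0>0$.

(iii) For $\frac12\le\sigma<\sigma_*$ the strict inequality follows from (ii). For $0<\sigma<\frac12$ we have $L(0)>0$, so we may apply Lemma 4.1(ii) with $f=\pm1$, $y=0$ and small $v>0$.

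For the asymptotic statement, consider pairs $(u,u')$, $(w,w')$ of oriented red edges. A copy of $H$ corresponds to a pair with $uw$ red and $u'w'$ blue. Reversing both edges exchanges these pairs with those having $uw$ blue and $u'w'$ red. Thus
$$2T=\sigma^2-T(RRRR,G)-T(RBRB,G)+o(1),$$
and $I(H,\sigma)\le\sigma^2/2$.

Now take equally spaced vertices in $[0,1]$, and colour $uw$ red when the product of $u$ and $w$ is at most $\gamma$. Put $\ell:=\log(1/\gamma)$. This colouring has limiting density $\sigma=\gamma(1+\ell)$ and no alternating 4-cycle. Its red 4-cycle density tends to
$$\int_0^12u\min\{1,\gamma/u\}^2\,du=\gamma^2(1+2\ell).$$
Hence $I(H,\sigma)\ge\frac12\sigma^2\ell^2/(1+\ell)^2$, and $\ell\to\infty$ as $\sigma\to0$. ∎

## 5. Separated cycles and paths

### 5.1. A comparison matrix

We work in the basis $\varphi_1,\dots,\varphi_n$. In this basis $W$ is diagonal and $\mathbf e=(\sqrt{c_i})_i$. Let
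$$P:=\operatorname{diag}(1,0,\dots,0),\qquad E:=W-pP,\qquad C:=J-pP.$$
Then $B=C-E$, and $C$ is entrywise non-negative because $c_1\ge p$. Define
$$N:=|W|^{3/2}B|W|^{3/2},\qquad N^+:=|W|^{3/2}(C+|E|)|W|^{3/2}.$$
We have $|N_{ij}|\le N^+_{ij}$, and
$$N^+=ww^\top+\operatorname{diag}(-p^4,\lambda_2^4,\dots,\lambda_n^4),\qquad w_i=\sqrt{c_i}\,|\lambda_i|^{3/2}.$$
By the Cauchy–Schwarz inequality, every eigenvalue of $N^+$ is at most $z$ provided that $z>t^4$ and
$$\frac{c_1p^3}{z+p^4}+\sum_{i\ge2}\frac{c_i|\lambda_i|^3}{z-\lambda_i^4}\le1.\tag{5.1}$$

**Lemma 5.1.** *Let $H$ be a separated cycle, and let $z_1\ge\dots\ge z_n$ be the eigenvalues of $N^+$.*

(i) *If $b\ge2$, then $T\le p^{r-3b}\|N\|_F^b$.*

(ii) *If $b$ is odd, then $T\le p^{r-3b}z_1^b-\sum_{i\ge2}\lambda_i^k$.*

(iii) *If $b$ is even, then $T\le p^{r-3b}\bigl(z_1^b+\max\{0,-z_n\}^b\bigr)+\sum_{i\ge2}\lambda_i^k$.*

*Proof.* Write $W^{a_j}=|W|^{3/2}U_j|W|^{3/2}$ with $\|U_j\|\le p^{a_j-3}$. Then $T=\operatorname{tr}\prod_jU_jN$, which gives (i).

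Next, expand $T=\operatorname{tr}\prod_jW^{a_j}(C-E)$ into $2^b$ traces. The one with no factor $C$ equals $(-1)^b\sum_{i\ge2}\lambda_i^k$. In each of the others, replace $W^{a_j}$ by $p^{a_j-3}|W|^3$ and $-E$ by $|E|$. By entrywise comparison, this cannot decrease the trace. Therefore
$$T\le(-1)^b\sum_{i\ge2}\lambda_i^k+p^{r-3b}\Bigl(\operatorname{tr}(N^+)^b-\sum_{i\ge2}\lambda_i^{4b}\Bigr).$$
Let $\nu_1\ge\dots\ge\nu_{n-1}\ge0$ be the numbers $\lambda_i^4$ with $i\ge2$. Interlacing for a positive rank-one perturbation gives
$$z_1\ge\nu_1\ge z_2\ge\dots\ge\nu_{n-1}\ge z_n.$$
Thus $z_{i+1}^b\le\nu_i^b$, unless $b$ is even, $i=n-1$ and $z_n<0$. This proves (ii) and (iii). ∎

The main work lies in the following lemma, which does not involve $H$. Put
$$\hat p:=\max\{p,\tfrac34\},\qquad Z:=\hat p^3(1-\hat p).$$

**Lemma 5.2.** *For every $G$, at least one of the following holds.*

(A) *The largest eigenvalue of $N^+$ is at most $Z$.*

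(B) *We have $p<0.7$ and $\|N\|_F^2<0.0111$.*

Note that $0.0111<(27/256)^2$. We derive our theorems before proving the lemma.

### 5.2. Proofs of Theorem 1.2, Proposition 1.3 and Theorem 1.4

*Proof of Theorem 1.2.* Let $0<\sigma<1$, and let $f=\pm1$ on two equal parts. For small $|\delta|$, the step function $K(u,w)=\sigma+\delta f(u)f(w)$ gives
$$T=\sigma^r(1-\sigma)^b+(-1)^b\delta^k+o(1).\tag{5.2}$$
Unless $r$ and $b$ are both odd, we can make $(-1)^b\delta^k$ positive, so no quasirandom sequence is extremal.

Suppose that $r$ and $b$ are odd, so $k$ is even. If (A) holds, then Lemma 5.1(ii) gives
$$T\le\hat p^r(1-\hat p)^b-t^k.\tag{5.3}$$
If $b=1$, then (5.3) always holds, since
$$T=\sum c_i\lambda_i^r-\sum\lambda_i^k\le p^rq-t^k$$
and $r\ge3$. In the remaining case, $b\ge3$ and (B) holds. Lemma 5.1(i) then gives
$$T\le(3/4)^{r-3b}\,0.0111^{b/2},$$
which is a constant strictly below $(3/4)^r(1/4)^b$. The function $s^r(1-s)^b$ has its unique maximum on $[0,1]$ at $s=r/k\ge\frac34$. Together with the random colouring, these bounds determine $I(H)$.

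Along an extremal sequence, (5.3) must eventually hold, and so $t\to0$. Since $\|E^a\|_F\le t^{a-1}$, we obtain $T=p^r(c_1-p)^b+o(1)$. Hence $p\to r/k$ and $c_1\to1$. It follows that $\sigma\to r/k$ and $\operatorname{tr}W^4\to(r/k)^4$, proving (i).

For (ii), we have $p\ge\sigma-o(1)$, so (B) is impossible and (5.3) holds. As $s^r(1-s)^b$ is strictly decreasing on $[r/k,1]$, we get the upper bound. Equality in the limit requires $p\to\sigma$ and $t\to0$, and then $\operatorname{tr}W^4\to\sigma^4$. ∎

*Proof of Proposition 1.3.* Let the red graph be complete tripartite with parts of sizes $n/2$, $n/4$ and $n/4$. Consider vectors which are constant on the first part and on the union of the other two. On these, $W^2B$ acts as
$$\frac1{64}\begin{pmatrix}8&2\\4&5\end{pmatrix}.$$
So $h=(1,\frac45)$ satisfies $W^2Bh\ge0.15h$. Also $W^3B\ge\kappa J$ entrywise, for an absolute constant $\kappa>0$. Hence
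$$T\ge\kappa\,\mathbf e^\top(W^2B)^{b-1}\mathbf e\ge\tfrac45\kappa\cdot0.15^{b-1}.$$
A quasirandom sequence gives $\sigma^{2b+1}(1-\sigma)^b\le(4/27)^b$, and $4/27<0.15$. ∎

*Proof of Theorem 1.4.* In both cases of Lemma 5.2 we have $\|N\|\le Z$. In case (A) this follows from $|N_{ij}|\le N_{ij}^+$ and the Perron–Frobenius theorem. We may assume $p>0$. Factorising as in Lemma 5.1(i), we find that
$$T\le p^{r-3b}Z^b\Bigl(\sum_ic_i\bigl(|\lambda_i|/p\bigr)^{2a_0-3}\Bigr)^{1/2}\le\hat p^r(1-\hat p)^b.$$
This gives both upper bounds as before. They are attained by every almost regular sequence of the appropriate density.

Along an extremal sequence, $p\to r/k>\frac34$ and the sum above tends to $1$. As $t\le\frac12$, this forces $c_1\to1$. Along a $\sigma$-extremal sequence, $p\to\sigma$, so $\sum c_i(p-\lambda_i)\to0$. In either case the degree variance tends to $0$. ∎

### 5.3. Proof of Lemma 5.2

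Put
$$\omega_1:=\frac{p^3}{Z+p^4}\le1,\qquad\omega_i:=\frac{|\lambda_i|^3}{Z-\lambda_i^4}\quad(i\ge2).$$
By (5.1), alternative (A) holds if $t^4<Z$ and $\sum c_i\omega_i\le1$.

**Case 1: $p\ge3/4$ or $t\le0.42$.**

It suffices to show that $t^3(1+t)\le Z$, since then every $\omega_i\le1$.

- If $p<3/4$, then $t^3(1+t)\le0.42^3\cdot1.42<27/256=Z$.
- If $3/4\le p\le0.8$, then $t<0.41$ by Lemma 3.1(ii) and (iii). So $t^3(1+t)<0.1<Z$.
- If $p>0.8$, then $t\le\sqrt{pq}<0.4$. So $t^3(1+t)\le1.4(pq)^{3/2}\le p^3q$.

From now on $0.42<t\le\frac12$ and $t\le p<\frac34$, so $Z=27/256$. By Lemma 3.1(i), exactly one $\lambda_i$ with $i\ge2$ has absolute value $t$; call it $\lambda_2$. Moreover,
$$\sum_{i\ge3}\lambda_i^2<0.0736,\qquad\text{so}\qquad|\lambda_i|<0.272\quad(i\ge3).\tag{5.4}$$

**Case 2: $\lambda_2=-t<-0.42$.**

Write $\eta:=c_2$. The convex function $p^2+t^2+1.9s^2$ exceeds $1$ at $(0.7,0.42,0.42)$. By Lemma 3.1(iii), it is at most $1$ at $(p,t,t+\eta)$. Its tangent plane at the first point therefore gives
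$$2.436(t-0.42)+1.596\eta<1.4(0.7-p).$$
In particular $p<0.7$, and the AM-GM inequality gives
$$\eta(t-0.42)\le0.127(0.7-p)^2.$$
The function $s^3+s^4-Z$ is convex, is negative at $0.42$, and equals $21/256$ at $\frac12$. Since $Z-t^4\ge11/256$, we get $\omega_2-1\le24(t-0.42)$. Hence
$$\eta(\omega_2-1)\le3.1(0.7-p)^2.$$

On the other hand, for $0.42\le p\le0.7$,
$$1-\omega_1=\bigl(\tfrac34-p\bigr)^2\,\frac{p^2+\frac p2+\frac3{16}}{Z+p^4}\ge2.9\bigl(\tfrac34-p\bigr)^2\ge4(0.7-p)^2.$$
To verify the first inequality, replace $p^4$ by $0.49p^2$ and check the resulting concave quadratic at the two endpoints.

Lemma 3.1(i) gives $\eta\le(pq-t^2)/(p+t)<0.09$. Finally, (5.4) gives $\omega_i<0.21<\omega_1$ for $i\ge3$. Altogether,
$$\sum c_i\omega_i\le1-(1-\eta)(1-\omega_1)+\eta(\omega_2-1)\le1-(3.64-3.1)(0.7-p)^2\le1,$$
so (A) holds.

**Case 3: $\lambda_2=t>0.42$.**

We prove (B). By Lemma 3.1(ii) we have $p^2+3t^2\le1$, so $p<0.687$. Expanding the entries of $N$ gives
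$$\|N\|_F^2=\Bigl(\sum c_i|\lambda_i|^3\Bigr)^2-2\sum c_i\lambda_i^7+\sum\lambda_i^8.$$
By (5.4), the indices $i\ge3$ contribute less than $0.00003$ to the last sum.

For fixed eigenvalues, the right-hand side is convex in $(c_2,\dots,c_n)$. We may therefore bound it by placing all the weight $\varepsilon$ on one eigenvalue $\lambda\in(-0.272,t]$. It then suffices to prove $\Psi(\varepsilon)\le0.011$, where
$$\Psi(s):=\bigl((1-s)p^3+s|\lambda|^3\bigr)^2-2(1-s)p^7-2s\lambda^7+p^8+t^8.$$
With $\theta:=\varepsilon/q\in[0,1]$, this quadratic satisfies
$$\Psi(\varepsilon)=(1-\theta)\Bigl[\Psi(0)-\theta q^2(p^3-|\lambda|^3)^2\Bigr]+\theta\,\Psi(q).\tag{5.5}$$
We show that both the bracket and $\Psi(q)$ are at most $0.011$.

*The bracket.* We have $\Psi(0)=p^6q^2+t^8$, which is at most $2^{-7}$ if $p\le\frac12$. Otherwise
$$\Psi(0)\le h(p):=p^6q^2+\bigl((1-p^2)/3\bigr)^4.$$
On $[\frac12,0.687]$,
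$$\frac{h'(p)}{2pq}=p^4(3-4p)-\tfrac4{81}(1-p)^2(1+p)^3\ge0.05-\tfrac1{24}>0.$$
Since $h(0.67)<0.011$, we may assume that $p>0.67$. Then $\Psi(0)\le h(0.687)<0.0113$. By (5.4) and Lemma 3.1(ii),
$$\varepsilon\ge\sum c_i(p-\lambda_i)=p-\sigma\ge2t^2-q>0.0228,$$
so $\theta>0.069$. Also $q>0.313$ and $p^3-|\lambda|^3\ge p^3-t^3>0.222$. The term subtracted in the bracket thus exceeds $0.0003$, as required.

*The value $\Psi(q)$.* We have
$$\Psi(q)=2p^4q|\lambda|^3+q^2\lambda^6-2q\lambda^7+t^8.$$
If $\lambda<0$, then $|\lambda|<0.272$ and $\Psi(q)<0.004+2^{-8}<0.011$.

Suppose that $0\le\lambda\le t$. With $\lambda$ and $t$ fixed, the derivative of this expression in $p$ is
$$2\lambda^3\bigl(p^3(4-5p)+\lambda^3(\lambda-q)\bigr)\ge2\lambda^3p^3(3-4p)\ge0.$$
Increasing $p$ if necessary, we may assume that either

- (a) $p=0.56$ and $t\le\frac12$, or
- (b) $0.56\le p<0.687$ and $3t^2\le1-p^2$.

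In both situations $2p^4q\ge\frac1{12}\ge\frac83t^5$. The mean value theorem then gives $t^8-\lambda^8\le2p^4q(t^3-\lambda^3)$. Therefore
$$\Psi(q)=2p^4q\lambda^3+\lambda^6(q-\lambda)^2+t^8-\lambda^8\le2p^4qt^3+\lambda^6(q-\lambda)^2.$$

If $\lambda\le q$, the last term is at most $(3/4)^6(1/4)^2q^8<0.00002$. If $\lambda>q$, it is at most $(t-q)^2/64$, where $t-q\le0.06$ in (a) and $t-q<0.11$ in (b).

In (a) we conclude that $\Psi(q)<0.0109+0.0001$. In (b) we have
$$2p^4qt^3\le2p^4q\bigl((1-p^2)/3\bigr)^{3/2}.$$
The right-hand side is maximised at the positive root of $8p^2+p-4$, where it is less than $0.0106$. So $\Psi(q)<0.0106+0.0002$.

By (5.5), $\|N\|_F^2<0.011+0.00003$, and (B) holds. ∎

## 6. An even number of blue edges

*Proof of Theorem 1.5.* The lower bound follows from (5.2) with $\sigma=1-q$ and $\delta=q$. In this construction the blue graph is a random bipartite graph.

For the upper bound, suppose first that $q>0.01$. Since $\|N\|_F\le1$ and $r\ge1000b$, Lemma 5.1(i) gives
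$$T\le0.99^{r-3b}<\Bigl(\frac b{6k}\Bigr)^b\le2^{-b}\,\frac{r^rb^b}{k^k}.$$
Such colourings are far from extremal. So assume that $q\le0.01$, and recall that $\varepsilon\le q$ and $t\le\sqrt q$.

For $z=p^3(q-\varepsilon/2)$, the left-hand side of (5.1) is at most
$$\frac{1-\varepsilon}{1-\varepsilon/2}+\frac{\varepsilon\sqrt q}{p^3/2-q}\le1.$$
Hence $z_1^b\le(p^3q)^b\bigl(1-\varepsilon/(2q)\bigr)$.

Split $N^+$ into blocks by separating the first coordinate from the others. Both diagonal blocks are positive semidefinite, and the off-diagonal block has squared norm at most $\varepsilon q^{3/2}$. So
$$\max\{0,-z_n\}^b\le(\varepsilon q^{3/2})^{b/2}\le\frac\varepsilon q\,q^{5b/4}\le\frac\varepsilon{4q}(p^3q)^b.$$
Lemma 5.1(iii) now yields
$$T\le p^rq^b\Bigl(1-\frac\varepsilon{4q}\Bigr)+\sum_{i\ge2}\lambda_i^k.\tag{6.1}$$

To bound the last sum, write $B=\Lambda+Y$, where
$$\Lambda=\operatorname{diag}(q,-\lambda_2,\dots,-\lambda_n),\qquad Y=J-P.$$
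We have $\|\Lambda\|\le\sqrt q$ and $\|Y\|_F^2=\sum_i|Y_{ii}|=2\varepsilon$. So in the expansion of $\operatorname{tr}B^k$, each term containing $Y$ has absolute value at most $2\varepsilon(2q)^{(k-2)/2}$. Since $k$ is odd, it follows that
$$\sum_{i\ge2}\lambda_i^k\le q^k-\operatorname{tr}B^k+\frac\varepsilon q(8q)^{k/2}.$$
As $b\le k/4$, we have $(8q)^{k/2}/(p^rq^b)\le(\sqrt8\,q^{1/4}/p)^k<\frac18$. Substituting into (6.1) gives
$$T\le p^rq^b+q^k-\operatorname{tr}B^k-\frac\varepsilon8\,p^rq^{b-1}.$$
Since $\operatorname{tr}B^k\ge0$, this proves the upper bound. Along an extremal sequence, $q$ is bounded away from $0$, so $\varepsilon\to0$ and $\operatorname{tr}B^k\to0$. This gives the stated structure. ∎

## 7. Concluding remarks

Theorem 1.1 identifies every density at which quasirandom colourings are extremal for the $RRRB$-cycle. It does not give the exact maximum for $0<\sigma<110/343$. The upper bound in Lemma 4.1(i) remains valid there, but the matrix $M$ that maximises it need not correspond to a colouring.

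**Problem 7.1.** Determine $I(RRRB,\sigma)$ for $0<\sigma<110/343$.

For separated cycles with $r$ even, we have shown only that quasirandom colourings are not extremal. We also do not know whether the hypothesis $r\ge1000b$ is needed in Theorem 1.5.

**Problem 7.2.** Let $H$ be a separated cycle with $r$ even and $b\mid r$. Is it extremal to take the red graph to be a balanced complete $(k/b)$-partite graph?
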